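\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}
\title[The Franchetta property for Hilbert schemes]{The Franchetta property for Hilbert schemes of K3 surfaces of low genus}
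\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generalized Franchetta conjecture for Hilbert schemes of at most $38$ points on double planes and at most $34$ points on quartic surfaces, with analogous bounds for K3 surfaces of every genus $g\leq 10$ and of genus $12$. The result extends to moduli spaces of stable sheaves of the same dimensions.
\end{abstract}
\maketitle

\section{Introduction}

The Chow ring of a complex projective K3 surface is infinite dimensional, and so are the Chow rings of its Hilbert schemes of points. Many cycles of geometric interest, however, deform along with the surface, and relations among such cycles are expected to be governed by cohomology. A smooth projective family has the \emph{Franchetta property} if every rational Chow class on the total space which is homologically trivial on the fibers restricts to zero on every fiber. Let $\cS\to\cF_g$ be the universal polarized K3 surface of genus $g$. O'Grady \cite{OG} asked whether this family has the Franchetta property. The generalized Franchetta conjecture, as stated in \cite[Conjecture 4.1]{MSY}, predicts the property for all fiber powers $\cS^n\to\cF_g$. By \cite{dCM}, it is equivalent to ask for it for all relative Hilbert schemes $\cS^{[n]}\to\cF_g$.

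For $n=1$, Pavic, Shen and Yin \cite{PSY} proved the conjecture when $g\leq 10$ or $g=12,13,16,18,20$. Fu and Laterveer \cite{FL} treated $g=14$, and Lu \cite{Lu} proved it whenever the universal surface is rationally connected. Much less is known for $n>1$. Fu, Laterveer and Vial \cite{FLV1} proved the Franchetta property for $\cS^n$ and $\cS^{[n]}$ when $g=3$ and $n\leq 5$; when $g=2,4,5$ and $n\leq 3$; and when $g=6,\dots,10,12$ and $n=2$. In \cite{FLV2} they showed how to pass from fiber powers to moduli spaces of sheaves. Our result is the following.

\begin{theorem}\label{main}
Let $2\leq g\leq 10$ or $g=12$, and let $N_g$ and $P_g$ be as in Table \ref{tab:bounds}. The following families have the Franchetta property:
\begin{enumerate}
\item the Hilbert scheme $\cS^{[n]}\to\cF_g$, for $n\leq N_g$;
\item the relative moduli space of stable sheaves with any primitive Mukai vector $v$ such that $2\leq v^2+2\leq 2N_g$, over the open substack of $\cF_g$ where it is smooth and projective;
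\item the fiber power $\cS^n\to\cF_g$, for $n\leq P_g$.
\end{enumerate}
\end{theorem}

\begin{table}[htbp]
\centering
\caption{The bounds in Theorem \ref{main}.}\label{tab:bounds}
\begin{tabular}{@{}lcccccccccc@{}}
\toprule
$g$ & 2&3&4&5&6&7&8&9&10&12\\
\midrule
$N_g$ & 38&34&29&18&22&8&9&10&11&13\\
$P_g$ & 10&12&12&8&10&4&5&5&6&7\\
Bound for both in \cite{FLV1} & 3&5&3&3&2&2&2&2&2&2\\
\bottomrule
\end{tabular}
\end{table}

For $g=3,4,6,12$, a theorem of Ma \cite{Ma} shows that $n\leq N_g$ is the entire range in which the moduli space of $n$-pointed K3 surfaces has negative Kodaira dimension. We do not prove the conjecture for $n>N_g$.

The proof rests on a vanishing theorem which holds in every genus. Let $S$ be a K3 surface with $\Pic(S)=\ZZ H$, where $H$ is ample of degree $2g-2$. Let $o=H^2/(2g-2)$ be the Beauville--Voisin class. O'Grady's filtration \cite{OG} is the increasing sequence of sets of zero-cycle classes
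\[
S_d(S)=\{y_1+\cdots+y_d+\ell\, o \mid y_1,\dots,y_d\in S,\ \ell\in\ZZ\},\qquad d\geq 0.
\]
The projector onto the transcendental part of $S$ is
\[
\tau=\Delta-o\times S-S\times o-\tfrac{1}{2g-2}\,H\times H\in A^2(S\times S).
\]
Put $\cT_k=\tau^{\otimes k}_*A^*(S^k)$. Let $\cD_k\subset\cT_k$ be spanned by the products $\tau_{ij}\cdot\beta$, where $i<j$ and $\beta$ is a class in $\cT_{k-2}$ pulled back from the other $k-2$ factors. Both spaces are representations of the symmetric group $\fS_k$. For a partition $\lambda$ of $k$, let $e_\lambda\in\QQ[\fS_k]$ be the corresponding central idempotent.

\begin{theorem}\label{tool}
Let $W\subset S^k$ be an irreducible closed subvariety, let $I\subset\{1,\dots,k\}$, and let $d\geq0$. Assume that $\sum_{i\in I}x_i\in S_d(S)$ for all $(x_1,\dots,x_k)$ in a dense open subset of $W$. Then
\[
e_\lambda\,\tau^{\otimes k}_*[W]\in\cD_k
\]
for every partition $\lambda$ of $k$ with $\sum_j\min(\lambda_j,d)<|I|$.
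\end{theorem}

\textbf{Proof technique and outline of the paper.}
In each genus that we consider, the generic K3 surface $S$ is cut out by sections of a single line bundle on a variety with very simple Chow ring. Let $L=\cO_S(aH)$ be the restriction of this bundle. The bound $N_g$ is $h^0(S,L)$.

\begin{defn}
A \emph{circuit} is a finite set of points of $S$ which fails to impose independent conditions on $H^0(S,L)$, although each of its proper subsets imposes independent conditions.
\end{defn}

\begin{defn}
The \emph{height} of a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ is $\|\lambda\|=\sum_j j\lambda_j$. We call $\lambda$ \emph{admissible} if $\|\lambda\|\leq N_g$ or $|\lambda|\leq P_g$.
\end{defn}

In Section \ref{independent}, we describe the cycles on the locus of independent points by the bundle argument of \cite{PSY,FLV1}. In \cite{FLV1} the remaining configurations are stratified inside the ambient variety. We study them only on the generic surface, and we never compute their Chow groups. In Section \ref{motives}, we show that only partitions of height at most $n$ contribute to $S^{[n]}$ or to a moduli space of sheaves of dimension $2n$. In Section \ref{dependent}, we show that the class of a circuit lies in a low step of O'Grady's filtration. In Section \ref{prooftool}, we prove Theorem \ref{tool}. It follows that cycles on the dependent locus contribute nothing new for an admissible partition, and we deduce Theorem \ref{main} in Section \ref{conclusion}. The appendix collects the facts about partitions that we need.

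\textbf{Notation.} Chow rings $A^*(\cdot)$ and Chow motives $\fh(\cdot)$ have rational coefficients. On a power of $S$, subscripts indicate pullback from the corresponding factors, as in $H_i$, $o_i$ and $\tau_{ij}$. We write $\rho_\lambda$ for the irreducible representation of $\fS_k$ attached to $\lambda$, so that $\rho_{(k)}$ is trivial.

\textbf{Convention.} For a variety $Y_K$ over a field $K$, we identify $A^*(Y_K)$ with the Galois invariant part of $A^*(Y_{\overline K})$.

\textbf{Characteristic hypothesis.} We work over $\CC$. The other algebraically closed fields below are abstractly isomorphic to $\CC$, so results on complex varieties apply over them.

\section{Independent locus}\label{independent}

Table \ref{tab:models} lists the classical models and the models of Mukai \cite{Mu1,Mu2}; see also \cite{PSY}. In each row, put $V=H^0(X,\cO_X(a))$. A general K3 surface of genus $g$ is the common zero locus of a subspace of $V$ of dimension $q=\dim X-2$, and it is polarized by $\cO_X(1)$. For $g=2$ the bundle $\cO_X(1)$ is pulled back from $\PP^2$. In the other rows it is the ample generator of $\Pic(X)$.

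\begin{table}[htbp]
\centering
\caption{Models of the general K3 surface of genus $g$.}\label{tab:models}
\begin{tabular}{@{}clccc@{}}
\toprule
$g$ & $X$ & $a$ & $q$ & $\dim V$\\
\midrule
2 & the total space of $\cO_{\PP^2}(3)$ & 6&1&39\\
3 & $\PP^3$ & 4&1&35\\
4 & the smooth quadric threefold & 3&1&30\\
5 & $\PP^5$ & 2&3&21\\
6 & the quintic del Pezzo threefold & 2&1&23\\
7 & the spinor tenfold & 1&8&16\\
8 & the Grassmannian $G(2,6)$ & 1&6&15\\
9 & the Lagrangian Grassmannian $LG(3,6)$ & 1&4&14\\
10 & the adjoint variety of $G_2$ & 1&3&14\\
12 & a prime Fano threefold of genus 12 & 1&1&14\\
\bottomrule
\end{tabular}
\end{table}

For $g\neq12$, the variety $X$ is fixed, and we put $F=\CC$. For $g=12$, it varies in an irreducible family. In that case we take $X$ to be the geometric generic member of the family, and $F$ to be its ground field.

Let $B=G(q,V)$ and $K=F(B)$. Let $S_K\subset X_K$ be the surface given by the generic point of $B$, and put $S=S_{\overline K}$. The classifying map $\operatorname{Spec}K\to\cF_g$ is dominant, so $\Pic(S)=\ZZ H$. By spreading out and specialization \cite[Lemma 2.2 and Remark 2.6]{FLV1}, a family in Theorem \ref{main} has the Franchetta property as soon as its fiber $Y_K$ over $K$ satisfies
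\begin{equation}\label{goal}
A^*(Y_K)\longrightarrow H^*(Y_{\overline K})\quad\text{is injective.}
\end{equation}

Put $L=\cO_S(aH)$ and $N=N_g$. Riemann--Roch gives
\[
h^0(S,L)=a^2(g-1)+2=N,\qquad \deg L^2=2N-4.
\]
The restriction $V\otimes_F\overline K\to H^0(S,L)$ is surjective. For $g=2$, this holds because the direct image of $\cO_S$ on $\PP^2$ is $\cO\oplus\cO(-3)$. In the other cases it follows from the Koszul complex, since $H^i(X,\cO_X(j))=0$ for $0<i<\dim X$ and all $j$ by Kodaira vanishing.

\begin{lemma}\label{ambient}
Every class in the image of $A^*(X^k)\to A^*(S^k)$ is a polynomial in $H_1,\dots,H_k$.
\end{lemma}

\begin{proof}
For $g\neq6,12$, the variety $X$ is paved by affine spaces. For $g=6,12$, it is a Fano threefold with $b_3=0$, so its motive is a sum of Lefschetz motives \cite{GG}. In all cases $A^*(X)^{\otimes k}\to A^*(X^k)$ is surjective and $A^*(X)\cong H^*(X)$. We may therefore assume that $k=1$.

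The groups $A^1(X)$ and $A^2(X)$ are spanned by $H$ and $H^2$, with the exception of $A^2(G(2,6))$. For this group we argue as in \cite{PSY}. If $U$ is the tautological subbundle, then $\ch_2(T_X)=2\ch_2(U)+H^2$. Hence $A^2(X)$ is spanned by $H^2$ and $\ch_2(T_X)$. The latter restricts to $\ch_2(T_S)+3H^2$, which is a multiple of $H^2$ because $c_2(T_S)=24o$ \cite{BV}.
\end{proof}

Let $U_k\subset S_K^k$ be the open set of tuples $(x_1,\dots,x_k)$ for which $H^0(S,L)\to\bigoplus_i L|_{x_i}$ is surjective. A tuple outside $U_k$ either has two equal entries or contains a circuit.

\begin{prop}\label{open}
Every class in $A^*(S_K^k)$ is the sum of a polynomial in $H_1,\dots,H_k$ and a class supported on the complement of $U_k$.
\end{prop}

\begin{proof}
We may assume that $U_k$ is not empty. Let $X^k_\circ\subset X^k$ be the open set where the evaluation map $V\to\bigoplus_i\cO_X(a)|_{x_i}$ is surjective. Its kernel is a vector bundle $\mathcal K$ on $X^k_\circ$. The Grassmann bundle $G(q,\mathcal K)$ is the incidence variety in $X^k_\circ\times B$, and the generic fiber of $G(q,\mathcal K)\to B$ is $U_k$. Thus $A^*(G(q,\mathcal K))$ surjects onto $A^*(U_k)$.

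The ring $A^*(G(q,\mathcal K))$ is generated by classes from $X^k$ and by the Chern classes of the tautological subbundle. This subbundle is pulled back from $B$, so it is trivial on $U_k$. Hence $A^*(X^k)\to A^*(U_k)$ is surjective. We conclude by excision and Lemma \ref{ambient}.
\end{proof}

\section{Motives of Hilbert schemes and moduli spaces of sheaves}\label{motives}

We use two results of Beauville and Voisin \cite{BV}. Every point on a rational curve in $S$ has class $o$, and the small diagonal of $S^3$ satisfies
\begin{equation}\label{small}
\Delta_{123}=\Delta_{12}o_3+\Delta_{13}o_2+\Delta_{23}o_1-o_1o_2-o_1o_3-o_2o_3.
\end{equation}
The correspondence $\tau$ is a symmetric idempotent. For a smooth projective variety $Y$, we let $\tau_*$ act on $A^*(Y\times S)$ through the second factor. It kills the classes $\beta\times 1$, $\beta\times H$ and $\beta\times o$, and these classes span the image of $\mathrm{id}-\tau_*$. The following relations are standard; compare \cite{Yin}. They hold for every K3 surface with Picard group $\ZZ H$.

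\begin{lemma}\label{relations}
\leavevmode
\begin{enumerate}
\item The operator $\tau_*$ kills $A^0(Y\times S)$ and $A^1(Y\times S)$.
\item We have $\tau\cdot o_2=0$ in $A^*(S^2)$.
\item We have $\tau_{12}\cdot\tau_{13}=o_1\cdot\tau_{23}$ in $A^*(S^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $Y$ is connected. Then $\Pic(Y\times S)=\Pic(Y)\oplus\ZZ H$, because $H^1(S,\cO_S)=0$. For (2), we have $\tau\cdot o_2=\Delta\cdot o_2-o_1o_2$, which vanishes since $o$ is the class of a point. For (3), apply $\tau_*$ to the second and third factors of \eqref{small}. The left side becomes $\tau_{12}\tau_{13}$. On the right side only $\Delta_{23}o_1$ survives, and it becomes $\tau_{23}o_1$.
\end{proof}

Let $T=(S_K,\tau)$, a motive over $K$. Then
\begin{equation}\label{surface}
\fh(S_K)=\mathbf 1\oplus\mathbf 1(-1)\oplus\mathbf 1(-2)\oplus T.
\end{equation}
For a partition $\lambda$ of $k$, let $T_\lambda$ be the summand of $T^{\otimes k}$ defined by $e_\lambda$. The empty partition gives $\mathbf 1$.

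\begin{defn}
A motive over $K$ has \emph{height at most $n$} if it is a direct summand of a finite sum of Tate twists of motives $T_\lambda$ with $\|\lambda\|\leq n$.
\end{defn}

For a sequence $\nu=(\nu_1,\nu_2,\dots)$ of nonnegative integers with sum $k$, write
\[
\Sym^\nu T=\bigotimes_i\Sym^{\nu_i}T.
\]
This is the part of $T^{\otimes k}$ fixed by $\fS_\nu=\prod_i\fS_{\nu_i}$. By Lemma \ref{young}(1), it has height at most $\sum_i i\nu_i$.

\begin{prop}\label{hilb}
The motive $\fh(S_K^{[n]})$ has height at most $n$.
\end{prop}

\begin{proof}
By de Cataldo and Migliorini \cite{dCM}, this motive is a sum of Tate twists of the motives $\bigotimes_i\Sym^{m_i}\fh(S_K)$ with $\sum_i im_i=n$. Their isomorphism is given by incidence correspondences, which are defined over $K$. By \eqref{surface}, each of these motives is a sum of Tate twists of motives $\Sym^\nu T$ with $\nu_i\leq m_i$ for all $i$.
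\end{proof}

Next, let $M_K$ be the moduli space of stable sheaves on $S_K$ with a primitive Mukai vector $v$, where $v^2+2=2n\geq2$. Since $\Pic(S)=\ZZ H$, there are no strictly semistable sheaves with this Mukai vector. So $M=M_{\overline K}$ is smooth and projective of dimension $2n$. The next proof follows the argument of B\"ulles \cite{Bu} and its refinement in \cite[Theorem 1.1]{FLV2}, keeping track of the symmetric groups.

\begin{prop}\label{moduli}
The motive $\fh(M_K)$ has height at most $n$.
\end{prop}

\begin{proof}
Let $\eta\in A^*(M\times S)$ be the Chern character of a possibly twisted universal sheaf. It is well defined up to a factor $\exp(\ell)$ with $\ell\in A^1(M)$. Since $v\neq0$, we can fix a polynomial $z$ in $H$ such that $\pr_{M*}(\eta\cdot z)$ has constant term $1$. There is a unique choice of $\eta$ for which this class has no term in codimension one. By uniqueness, this $\eta$ is defined over $K$.

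Using the projections from $M\times S\times M$, put
\[
\xi=\pr_{13*}\bigl(\pr_{12}^*\eta^\vee\cdot\pr_{32}^*\eta\cdot\pr_2^*(1+2o)\bigr),
\]
where $\vee$ changes the sign in odd codimension. Markman's formula \cite[Theorem 1]{Mar}, which holds in the Chow ring (see \cite{MZ} and \cite[Section 2]{Bu}), states that
\[
\Delta_M=c_{2n}(-\xi).
\]
Here $c_{2n}$ is the usual polynomial expressing a Chern class in terms of a Chern character.

Let $t_i\in A^{i+1}(M\times S)$ be the component of $\tau_*\eta$ of codimension $i+1$. By Lemma \ref{relations}(1),
\[
\eta=\beta\times1+\beta'\times H+\beta''\times o+\sum_{i\geq1}t_i
\]
for some $\beta,\beta',\beta''\in A^*(M_K)$. We have $\pr_{M*}(t_i\cdot H^j)=0$ for all $j\geq0$, because $\tau$ is symmetric and kills $H^j$. We also have $t_i\cdot o=0$ by Lemma \ref{relations}(2). Hence $\xi$ is a linear combination of exterior products and of the classes ${}^tt_j\circ t_i\in A^{i+j}(M\times M)$.

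It follows that $\Delta_M$ is a linear combination of homogeneous terms of the form
\begin{equation}\label{term}
(\alpha\times\alpha')\cdot\prod_{s=1}^k\bigl({}^tt_{j_s}\circ t_{i_s}\bigr),\qquad \sum_s i_s+\sum_s j_s\leq 2n,
\end{equation}
with $\alpha,\alpha'\in A^*(M_K)$. Such a term equals ${}^t\Gamma'\circ\Gamma$, where
\[
\Gamma=\alpha\cdot\prod_s t_{i_s}^{(s)},\qquad\Gamma'=\alpha'\cdot\prod_s t_{j_s}^{(s)}\qquad\text{in }A^*(M\times S^k),
\]
and the superscript $(s)$ denotes pullback along the $s$-th projection to $M\times S$.

Suppose that $\sum_s i_s\leq n$. Order the factors so that $i_1\leq\cdots\leq i_k$, and let $\nu_i$ be the number of indices $s$ with $i_s=i$. Then $\Gamma$ is fixed by $\tau^{\otimes k}_*$ and by $\fS_\nu$. So \eqref{term} factors through a Tate twist of $\Sym^\nu T$, which has height at most $n$. Otherwise $\sum_s j_s\leq n$, and we use $\Gamma'$ in the same way. Thus the identity of $\fh(M_K)$ factors through a motive of height at most $n$.
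\end{proof}

\section{Dependent locus}\label{dependent}

We now locate circuits in O'Grady's filtration. The first lemma is a form of an observation in \cite{OG}.

\begin{lemma}\label{curve}
Every zero-cycle supported on a curve $C\in|bH|$ has its class in $S_\gamma(S)$, where $\gamma=b^2(g-1)+1$.
\end{lemma}

\begin{proof}
Let $C_j\in|b_jH|$ be the reduced irreducible components of $C$, and let $\gamma_j\leq b_j^2(g-1)+1$ be their geometric genera. The surface $S$ contains a rational curve, which is ample. So each $C_j$ contains a point of class $o$. Riemann--Roch on the normalization of $C_j$ then shows that every zero-cycle on $C_j$ has its class in $S_{\gamma_j}(S)$. Finally,
\[
\sum_j\gamma_j\leq\sum_j\bigl(b_j^2(g-1)+1\bigr)\leq\Bigl(\sum_j b_j\Bigr)^2(g-1)+1\leq\gamma.\qedhere
\]
\end{proof}

We also need a theorem of Voisin \cite{Vo}: if $E$ is a simple vector bundle on a projective K3 surface $S$ and $\dim\Ext^1(E,E)=2d$, then $c_2(E)\in S_d(S)$. We combine it with the vector bundle method of Reider \cite{Re}.

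\begin{prop}\label{circuit}
Let $Z\subset S$ be a circuit of $m$ points. Then $[Z]\in S_d(S)$ for an integer $d\geq0$ of one of the following forms.
\begin{itemize}
\item[(I)] $d=2m-N-1$.
\item[(II)] $d=\min(m-r,\gamma)$, where $r=b(a-b)(2g-2)$ and $\gamma=b^2(g-1)+1$ for an integer $b$ with $1\leq b\leq a/2$.
\end{itemize}
\end{prop}

\begin{proof}
The set $Z$ imposes exactly $m-1$ conditions on $H^0(S,L)$, and so does each subset of $m-1$ points. Hence a section of $L$ vanishing at all but one point of $Z$ vanishes on $Z$. Since $K_S$ is trivial, this is the Cayley--Bacharach condition of \cite[Theorem 5.1.1]{HL}. It gives an extension
\[
0\longrightarrow\cO_S\longrightarrow E\longrightarrow\mathcal I_Z\otimes L\longrightarrow0
\]
with $E$ locally free. We have $c_1(E)=aH$ and $c_2(E)=[Z]$.

\textbf{Case 1.} The bundle $E$ is simple. Riemann--Roch gives
\[
\chi(E,E)=8-4m+(2N-4).
\]
By Serre duality, $\dim\Ext^1(E,E)=2-\chi(E,E)=2(2m-N-1)$. Voisin's theorem gives (I).

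\textbf{Case 2.} The bundle $E$ is not simple. Then it is not slope stable. Since $\Pic(S)=\ZZ H$, there is an exact sequence
\[
0\longrightarrow\cO_S((a-b)H)\longrightarrow E\longrightarrow\mathcal I_{Z'}\otimes\cO_S(bH)\longrightarrow0
\]
with $b\leq a/2$ and $Z'$ finite or empty. As $a-b>0$, the subsheaf admits no nonzero map to $\cO_S$. So its map to $\mathcal I_Z\otimes L$ is nonzero. This gives a nonzero section of $\cO_S(bH)$ vanishing on $Z$. In particular $b\geq1$, and $[Z]\in S_\gamma(S)$ by Lemma \ref{curve}. Computing $c_2(E)$ from the second sequence gives $[Z]=[Z']+r\,o$. Hence $m\geq r$ and $[Z]\in S_{m-r}(S)$. This gives (II).
\end{proof}

\begin{prop}\label{numerics}
Let $m$ and $d$ be as in Proposition \ref{circuit}. Then $\sum_j\min(\lambda_j,d)<m$ for every admissible partition $\lambda$.
\end{prop}

\begin{proof}
Suppose that $\sum_j\min(\lambda_j,d)\geq m$. Then $d\geq1$, and $\lambda$ contains a partition $\mu$ of $m$ with $\mu_1\leq d$. It suffices to prove that $\|\mu\|>N$ and $m>P_g$.

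In case (I), we have
\[
\|\mu\|\geq\mu_1+2(m-\mu_1)\geq2m-d=N+1.
\]
Moreover $m=(N+1+d)/2>(N+1)/2\geq P_g$, by Table \ref{tab:bounds}.

In case (II), we have $a\geq2$, so $g\leq6$. In these genera $P_g=(a-1)(2g-2)$. Therefore $m\geq r+d>r\geq P_g$. Using Lemma \ref{convex}, together with $m\geq r+d$ and $d\leq\gamma$, we obtain
\[
\|\mu\|\geq\frac{m^2}{2d}+\frac m2>\frac{r^2}{2\gamma}+\frac{3r}{2}.
\]
There are eight possible pairs $(g,b)$. Table \ref{tab:numerics} shows that the right side exceeds $N$ for each of them.
\end{proof}

\section{Proof of Theorem \ref{tool}}\label{prooftool}

In this section, $S$ is any complex K3 surface with $\Pic(S)=\ZZ H$ and $H$ ample. A zero-cycle of degree zero in $S_d(S)$ has vanishing $(d+1)$-fold exterior product with itself; see \cite{BFMS}. We prove a version of this identity for families, modulo $\cD_k$.

Let $Y$ be a smooth connected projective variety. For a morphism $f\colon Y\to S$, put
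\[
\theta_f=(f\times\mathrm{id})^*\tau\in A^2(Y\times S).
\]
This is the image of the graph of $f$ under $\tau_*$. Its restriction to $\{y\}\times S$ is $f(y)-o$.

\begin{lemma}\label{additive}
Let $f_1,\dots,f_m,h_1,\dots,h_d\colon Y\to S$ be morphisms such that
\[
\sum_i f_i(y)=\sum_j h_j(y)+(m-d)\,o\quad\text{in }A^2(S)
\]
for every $y\in Y$. Then $\sum_i\theta_{f_i}=\sum_j\theta_{h_j}$ in $A^2(Y\times S)$.
\end{lemma}

\begin{proof}
The difference $\delta$ of the two sides restricts to zero on every fiber $\{y\}\times S$. By the argument of Bloch and Srinivas \cite{BS}, it is supported on $D\times S$ for a divisor $D\subset Y$, possibly empty. Let $\widetilde D$ be a resolution of $D$. Then $\delta$ is the pushforward of a class in $A^1(\widetilde D\times S)$. The operator $\tau_*$ commutes with this pushforward, so $\tau_*\delta=0$ by Lemma \ref{relations}(1). On the other hand, $\tau_*$ fixes each $\theta_f$. Hence $\delta=0$.
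\end{proof}

Let $\Lambda\subset A^2(Y\times S)$ be the span of all the classes $\theta_f$. Define a multilinear map
\[
\Phi\colon\Lambda^k\longrightarrow\cT_k/\cD_k,\qquad
\Phi(\theta_1,\dots,\theta_k)=\pr_{S^k*}\Bigl(\prod_{s=1}^k\theta_s^{(s)}\Bigr),
\]
where the superscript $(s)$ denotes pullback along the $s$-th projection $Y\times S^k\to Y\times S$. This map is $\fS_k$-equivariant, and
\begin{equation}\label{symbol}
\Phi(\theta_{f_1},\dots,\theta_{f_k})=\tau^{\otimes k}_*(f_1,\dots,f_k)_*[Y]\mod\cD_k.
\end{equation}

\begin{lemma}\label{repeat}
If $f_i=f_j$ for some $i\neq j$, then $\Phi(\theta_{f_1},\dots,\theta_{f_k})=0$.
\end{lemma}

\begin{proof}
Write $f=f_i=f_j$. Pulling back Lemma \ref{relations}(3) gives $\theta_f^{(i)}\cdot\theta_f^{(j)}=f^*o\cdot\tau_{ij}$. Let $f'\colon Y\to S^{k-2}$ be given by the remaining morphisms. By the projection formula, the class defining $\Phi$ is
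\[
\tau_{ij}\cdot\tau_*^{\otimes(k-2)}f'_*(f^*o),
\]
which lies in $\cD_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
Put $m=|I|$. We have $\sum_j\min(\lambda_j,d)\geq\min(k,d)$, so the assumption on $\lambda$ forces $d<m$.

The set of pairs $(x,y)\in W\times S^d$ satisfying $\sum_{i\in I}x_i=\sum_j y_j+(m-d)\,o$ in $A^2(S)$ is a countable union of closed subvarieties. Its image contains a dense open subset of $W$. As the ground field is uncountable, one of these subvarieties dominates $W$. We cut it by general hyperplanes, choose a component dominating $W$, and resolve singularities. This gives a smooth connected projective variety $Y$, a generically finite surjection $(f_1,\dots,f_k)\colon Y\to W$, and morphisms $h_1,\dots,h_d\colon Y\to S$. By Lemma \ref{additive},
\[
\zeta:=\sum_{i\in I}\theta_{f_i}=\sum_{j=1}^d\theta_{h_j}.
\]
Put $w=\Phi(\theta_{f_1},\dots,\theta_{f_k})$. By \eqref{symbol}, it is a positive multiple of the class of $\tau^{\otimes k}_*[W]$ in $\cT_k/\cD_k$. We must show that $e_\lambda w=0$.

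Let $J\subset I$ have $d+1$ elements. Evaluate $\Phi$ on the tuple which has $\zeta$ in every position of $J$, and $\theta_{f_s}$ in every position $s\notin J$. We expand this value in two ways.

First use $\zeta=\sum_j\theta_{h_j}$. There are $d+1$ positions and only $d$ morphisms $h_j$, so every term has a repeated entry. (If $d=0$, there are no terms.) By Lemma \ref{repeat}, the value is zero.

Now use $\zeta=\sum_{i\in I}\theta_{f_i}$. The terms are indexed by maps $J\to I$. Each $\theta_{f_s}$ with $s\in I\setminus J$ already occurs in position $s$. So by Lemma \ref{repeat}, a term vanishes unless its map is a permutation of $J$. We conclude that
\begin{equation}\label{symmetrizer}
\sum_{\sigma\in\fS_J}\sigma w=0\qquad\text{for every }J\subset I\text{ with }|J|=d+1.
\end{equation}

Suppose that $e_\lambda w\neq0$. Then some $\fS_k$-equivariant map $\QQ[\fS_k]w\to\rho_\lambda$ does not kill $w$. Restrict to $\fS_I$ and project onto a suitable irreducible summand. We obtain a nonzero vector $u\in\rho_\mu$ satisfying \eqref{symmetrizer}, where $\mu$ is a partition of $m$. By Lemma \ref{young}(3), we have $\mu\subset\lambda$.

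Since $\sum_j\min(\lambda_j,d)<m$, we must have $\mu_1\geq d+1$. By Lemma \ref{young}(2), the subspaces $\rho_\mu^{\fS_J}$ are nonzero. Their sum is stable under $\fS_I$, so it is all of $\rho_\mu$. But \eqref{symmetrizer} says that $u$ is orthogonal to each of them for an invariant positive definite form. Hence $u=0$, a contradiction.
\end{proof}

\section{The Franchetta property}\label{conclusion}

We return to the surface $S_K$ of Section \ref{independent}. Put
\[
\cG_k=A^*(T^{\otimes k})=\tau^{\otimes k}_*A^*(S_K^k).
\]
This is the Galois invariant part of $\cT_k$. Let $\cR_k\subset\cG_k$ be spanned by the products $\prod\tau_{ij}$ over the perfect matchings of $\{1,\dots,k\}$. Thus $\cR_0=\QQ$, and $\cR_k=0$ for odd $k$.

\begin{lemma}\label{step}
If $\lambda$ is an admissible partition of $k\geq1$, then $e_\lambda\cG_k\subset\cD_k$.
\end{lemma}

\begin{proof}
The operator $\tau^{\otimes k}_*$ kills every polynomial in $H_1,\dots,H_k$. By Proposition \ref{open}, it suffices to prove that $e_\lambda\tau^{\otimes k}_*[W]\in\cD_k$ for every irreducible closed subvariety $W\subset S^k$ disjoint from $U_k$.

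If two coordinates agree on $W$, apply \eqref{symbol} and Lemma \ref{repeat} to a resolution of $W$.

Otherwise, there is a dense open subset of $W$ on which the coordinates are distinct and each subset of them imposes a constant number of conditions on $H^0(S,L)$. Hence there is a set $I$ such that $\{x_i\}_{i\in I}$ is a circuit at every point of this open subset. Proposition \ref{circuit} attaches to each of these circuits one of finitely many integers. Let $d$ be the largest that occurs. Then $\sum_{i\in I}x_i\in S_d(S)$ on the whole open subset. Moreover $\sum_j\min(\lambda_j,d)<|I|$ by Proposition \ref{numerics}. So Theorem \ref{tool} applies.
\end{proof}

\begin{prop}\label{generation}
If $\lambda$ is an admissible partition of $k$, then $e_\lambda\cG_k\subset\cR_k$.
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=0$ is clear, and the case $k=1$ is Lemma \ref{step}, as $\cD_1=0$. Let $k\geq2$ and $\alpha\in e_\lambda\cG_k$. By Lemma \ref{step}, we can write $\alpha=\sum_{i<j}\tau_{ij}\cdot\beta^{ij}$ with $\beta^{ij}\in\cT_{k-2}$. The classes $\beta^{ij}$ are defined over a finite Galois extension of $K$. Averaging over its Galois group, we may assume that $\beta^{ij}\in\cG_{k-2}$. Then
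\[
\alpha=e_\lambda\alpha=\sum_{i<j}\ \sum_{|\mu|=k-2}e_\lambda\bigl(\tau_{ij}\cdot e_\mu\beta^{ij}\bigr).
\]
The class $\tau_{ij}\cdot e_\mu\beta^{ij}$ is $\rho_\mu$-isotypic for the subgroup fixing $i$ and $j$. By Lemma \ref{young}(3), it is killed by $e_\lambda$ unless $\mu\subset\lambda$. If $\mu\subset\lambda$, then $\mu$ is admissible, so $e_\mu\beta^{ij}\in\cR_{k-2}$ by induction. Since $\cR_k$ is stable under $\fS_k$, we get $\alpha\in\cR_k$.
\end{proof}

The next lemma is an easy case of the results of \cite{Yin}.

\begin{lemma}\label{matchings}
For $k\leq42$, the cycle class map is injective on $\cR_k$.
\end{lemma}

\begin{proof}
The cohomology class of $\tau$ is $\sum_{s=1}^{21}u_s\otimes u_s$, where $u_1,\dots,u_{21}$ is an orthonormal basis of the primitive part of $H^2(S,\CC)$. A perfect matching has at most $21$ pairs. Number them, and consider the basis tensor which has $u_s$ in both positions of the $s$-th pair. This tensor has coefficient $1$ in the class of the given matching, and coefficient $0$ in the class of every other matching. So the classes of the matchings are linearly independent in cohomology.
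\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An admissible partition $\lambda$ has size $k\leq38$. By Proposition \ref{generation} and Lemma \ref{matchings}, the group $A^*(T_\lambda)=e_\lambda\cG_k$ injects into cohomology. This property passes to Tate twists, finite direct sums and direct summands of motives over $K$.

By Propositions \ref{hilb} and \ref{moduli}, the varieties in (1) and (2) have motives of height at most $N_g$, so they satisfy \eqref{goal}. By \eqref{surface}, the motive $\fh(S_K^n)$ is a sum of Tate twists of motives $T_\lambda$ with $|\lambda|\leq n$. These partitions are admissible when $n\leq P_g$, which gives \eqref{goal} in case (3).
\end{proof}

\appendix

\section{Partitions}

\subsection{Representations of symmetric groups}

\begin{lemma}\label{young}
Let $\lambda$ be a partition of $k$.
\begin{enumerate}
\item If $\rho_\lambda$ has a nonzero vector fixed by $\fS_\nu$, then $\|\lambda\|\leq\sum_i i\nu_i$.
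\item If $\lambda_1\geq d+1$, then $\rho_\lambda$ has a nonzero vector fixed by $\fS_{d+1}$.
\item If the restriction of $\rho_\lambda$ to $\fS_m$ contains $\rho_\mu$, then $\mu\subset\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Young's rule \cite[Chapter 7]{Ful}, the dimension of $\rho_\lambda^{\fS_\nu}$ is the number of semistandard tableaux of shape $\lambda$ with $\nu_i$ entries equal to $i$. The entries in row $j$ of such a tableau are at least $j$. Summing all entries gives (1). For (2), put $1$ in the first $d+1$ boxes of the first row, and fill the remaining boxes row by row with $2,3,\dots$. Part (3) is the branching rule.
\end{proof}

\subsection{The numerical bounds}

\begin{lemma}\label{convex}
If $\mu$ is a partition of $m\geq1$ with $\mu_1\leq d$, then $\|\mu\|\geq\frac{m^2}{2d}+\frac m2$.
\end{lemma}

\begin{proof}
Put $\phi(x)=\max(m-dx,0)$. Then
\[
\|\mu\|=\sum_{j\geq0}(m-\mu_1-\cdots-\mu_j)\geq\sum_{j\geq0}\phi(j).
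\]
Since $\phi$ is convex, we have $\int_j^{j+1}\phi\leq\frac12(\phi(j)+\phi(j+1))$. Summing over $j\geq0$ gives $\frac{m^2}{2d}\leq\sum_{j\geq0}\phi(j)-\frac m2$.
\end{proof}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{The eight possibilities in case (II) of Proposition \ref{circuit}.}\label{tab:numerics}
\begin{tabular}{@{}ccccccc@{}}
\toprule
$g$&$a$&$b$&$r$&$\gamma$&$r^2/(2\gamma)+3r/2$&$N_g$\\
\midrule
2&6&1&10&2&$40$&38\\
2&6&2&16&5&$248/5$&38\\
2&6&3&18&10&$216/5$&38\\
3&4&1&12&3&$42$&34\\
3&4&2&16&9&$344/9$&34\\
4&3&1&12&4&$36$&29\\
5&2&1&8&5&$92/5$&18\\
6&2&1&10&6&$70/3$&22\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
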